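\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\sR}{\mathscr R}
\newcommand{\Om}{\bm\Omega}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kU}{\mathfrak U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfu}{\mathbf u}
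\newcommand{\one}{\mathbf 1}
\newcommand{\pl}{\hat p_\ell}
\newcommand{\Hl}{H_{\ell,\P}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Bridges and quenched free energy]{Bridges and the variational formulas for the quenched free energy of random walks in random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rassoul-Agha, Sepp\"al\"ainen and Yilmaz proved that the quenched free energy of a random walk in an ergodic random potential exists and satisfies two variational formulas, one over cocycles and one over absolutely continuous invariant measures. We give a short proof of this theorem for the same walks and potentials. The main observation is that the occupation measure of a polymer bridge of fixed length, averaged over the environment, is exactly invariant and has a bounded density. As a result we need no minimax theorem, no extraction of weak limits, and no ergodic theorem for cocycles. The quenched level 2 and level 3 large deviation principles follow.
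\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of \cite{RSY13}. That theorem identifies the limiting free energy of a general lattice polymer, and through it the quenched large deviation rate functions of polymers and of random walk in random environment (RWRE).

\subsection{The model}\label{sec:model}
The data are a walk, an environment and a potential.

(i) Let $\sR$ be a nonempty finite subset of $\Z^d$ and $\cG$ the group it generates. Under $P_0$, with expectation $E_0$, the steps $Z_1,Z_2,\dotsc$ are independent and uniform on $\sR$, and $X_n=Z_1+\dots+Z_n$.

(ii) The group $\cG$ acts on a probability space $(\Omega,\kS,\P)$ by measure-preserving maps $T_x$, and the action is ergodic. Points $\w\in\Omega$ are environments and $\E$ is expectation under $\P$.

(iii) A potential is a measurable real function $V$ on $\Om_\ell=\Omega\times\sR^\ell$, for some $\ell\ge0$.

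With $Z_{i,j}=(Z_i,\dotsc,Z_j)$, the {\sl quenched polymer measure} $Q_n^{V,\w}$ is the probability measure on paths whose $P_0$-density is proportional to
\[\exp\Bigl\{-\sum_{k=0}^{n-1}V(T_{X_k}\w,Z_{k+1,k+\ell})\Bigr\}.\]
The walk may be directed or undirected. RWRE is the case where $\ell=1$ and $e^{-V(\w,\cdot)}$ is a probability vector.

\subsection{Results and method}
Theorem \ref{th:main} states that the {\sl quenched free energy}
\begin{equation}\label{Lambda}
\Lambda_\ell(g)=\lim_{n\to\infty}n^{-1}\log E_0\bigl[e^{\sum_{k=0}^{n-1}g(T_{X_k}\w,\,Z_{k+1,k+\ell})}\bigr]
\end{equation}
exists almost surely, and that it equals both an infimum over cocycles and a supremum of energy minus entropy. This is Theorem 2.3 of \cite{RSY13}, except that we do not need $\kS$ to be countably generated. Section \ref{sec:ldp} derives the large deviation principles, Theorems 3.1 and 3.2 of \cite{RSY13}.

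The hard part has been to produce good measures for the supremum. They must be invariant for the environment seen from the walk, and absolutely continuous with respect to $\P$. Invariant measures are usually obtained as weak limits of occupation measures, and absolute continuity can be lost in the limit.

We avoid taking a limit. Pin the polymer at a deterministic point $x$ at time $n$. It sees $\w$ at time $0$ and $T_x\w$ at time $n$, and these have the same law. Its occupation measure, averaged over $\w$, is therefore already invariant. This measure has a bounded density because only finitely many sites can be visited. One use of Jensen's inequality shows that its energy minus entropy is at least the mean free energy of the bridge. The same bridges handle the cocycle formula, because the sum of a cocycle along a bridge does not depend on the path and has mean zero.

\subsection{Earlier work and sources of the argument}
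The two formulas originate in the homogenization work of Kosygina, Rezakhanlou and Varadhan \cite{KRV06,KV08}, which was adapted to RWRE in \cite{Ros06,Yil09,RS11}. The proof in \cite{RSY13} belongs to this line. It applies a minimax theorem on a sequence of finite algebras, and then builds a cocycle from the approximate minimizers through a hierarchy of weak $L^1$ limits (Lemma 2.12 and Appendix C there).

Two parts of the theorem were later given simpler proofs. Rassoul-Agha and Sepp\"al\"ainen \cite[Theorem 2.2]{RS14} obtained the limit \eqref{Lambda} by subadditivity, a method used for RWRE in \cite{Var03}. Building on this, \cite[Theorem 2.1]{RSY17} proved the cocycle formula for $\ell=1$. There one inequality comes from a spectral argument and the other from a uniform ergodic theorem for cocycles, for which see \cite[Theorem A.3]{GRSY15}. A related formula for Lyapunov exponents is in \cite{JNR22}. For the entropy formula, the later treatments \cite{RS14,GRS16,RSY17b} rely on \cite{RSY13}, and we know of no other proof in this generality.

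Our debts are as follows. Lemmas \ref{lm:ray} and \ref{lm:limit} are a version of the subadditive argument of \cite{RS14}, including the padding of paths from \cite[Lemma 2.8]{RSY13}. Counting steps instead of recording endpoints removes the convex geometry from it. The first half of Lemma \ref{lm:green} is the spectral argument of \cite{RSY17}, and the second half is the easy direction of Donsker--Varadhan duality \cite{DV75}. Section \ref{sec:ldp} is standard and follows \cite{RSY13}.

What we have not found in the literature is the use of bridges in Lemmas \ref{lm:cocycle} and \ref{lm:measure}. They replace, respectively, the ergodic theorem for cocycles and the whole minimax construction. The idea has classical relatives. Closed curves carry holonomic measures \cite{Man96}, circuits give the invariant measures of a periodic environment \cite[Section 8]{GRS16}, and time averages of finite-volume Gibbs measures drive Misiurewicz's proof of the variational principle \cite{Mis76}.

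\medskip\noindent{\sl Conventions.}
Let $\P_\ell$ be the product of $\P$ and the uniform law on $\sR^\ell$. On $\Om_\ell$, ``a.e.''\ and $L^1$ refer to $\P_\ell$ unless another measure is named. Note that $\mu\ll\P_\ell$ if and only if the $\Omega$-marginal of $\mu$ is absolutely continuous with respect to $\P$. We write $\cM_1(\cdot)$ for a space of probability measures. For a Markov kernel $q$, the measure $\mu(d\eta)q(\eta,d\eta')$ is $\mu\times q$, and its second marginal is $\mu q$. Relative entropy $H(\alpha\,|\,\beta)$ is jointly convex, does not increase under measurable maps, and satisfies
\begin{equation}\label{ent-ineq}
E^\alpha[\phi]\le H(\alpha\,|\,\beta)+\log E^\beta[e^\phi]\qquad\text{for }\phi\in L^1(\alpha).
\end{equation}

\section{The free energy and its variational formulas}\label{sec:var}

Throughout this section the setting is that of Section \ref{sec:model} and $\ell\ge0$ is fixed. For $z\in\sR$ define $S_z$ on $\Om_\ell$ by
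\[S_z(\w,z_1\dotsm z_\ell)=(T_{z_1}\w,\,z_2\dotsm z_\ell z),\]
with $S_z=T_z$ if $\ell=0$. Under $P_0$ the process $(T_{X_k}\w,Z_{k+1,k+\ell})$ is a Markov chain with kernel $\pl(\eta,\cdot)=|\sR|^{-1}\sum_z\delta_{S_z\eta}$. Since $\P_\ell\pl=\P_\ell$, a property that holds at a.e.\ $\eta$ also holds at $S_z\eta$ for a.e.\ $\eta$.

A {\sl word} is a finite, possibly empty, sequence $a=a_1\dotsm a_n$ of steps. Put $x(a)=a_1+\dots+a_n$ and $S_a=S_{a_n}\circ\dots\circ S_{a_1}$. Given $a$ and a starting state $\eta=(\w,v)$, we write $\eta_k=S_{a_1\dotsm a_k}\eta$. Thus $\eta_k$ consists of $\w$ shifted by the sum of the first $k$ letters of $va$, together with the next $\ell$ letters. In particular
\begin{equation}\label{return}
S_a(\w,v)=(T_{x(a)}\w,v)\qquad\text{if $a$ ends with $v\in\sR^\ell$.}
\end{equation}
For a function $F$ on $\Om_\ell\times\sR$ let $F_a(\eta)=\sum_{k=0}^{n-1}F(\eta_k,a_{k+1})$.

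The definitions that follow are those of \cite{RSY13}. Let $D_n$ be the set of sums of at most $n$ steps.

\begin{definition}\label{def:L}
A function $g\in L^1$ on $\Om_\ell$ belongs to $\cL$ if, for all $v\in\sR^\ell$ and $z\in\sR\setminus\{0\}$,
\[\lim_{\e\searrow0}\,\varlimsup_{n\to\infty}\,\max_{y\in D_n}\,\frac1n\sum_{0\le i\le\e n}|g(T_{y+iz}\w,v)|=0\qquad\P\text{-a.s.}\]
\end{definition}

Bounded functions qualify, and so do local functions of an i.i.d.\ field with $p>d$ moments \cite[Lemma A.4]{RSY13}.

\begin{definition}\label{def:K}
A measurable $F:\Om_\ell\times\sR\to\R$ belongs to $\cK_\ell$ if
\begin{itemize}
\item[(i)] $F(\cdot,z)\in L^1$ for each $z\in\sR$;
\item[(ii)] $\E[F_a(\w,v)]=0$ whenever $a$ ends with $v\in\sR^\ell$;
\item[(iii)] for a.e.\ $\eta$, $F_a(\eta)=F_b(\eta)$ whenever $S_a\eta=S_b\eta$.
\end{itemize}
\end{definition}

The cocycle functional is
\[K_\ell(g)=\inf_{F\in\cK_\ell}\ \esssup_\eta\ \log\sum_{z\in\sR}|\sR|^{-1}e^{g(\eta)+F(\eta,z)}.\]
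For $\mu\in\cM_1(\Om_\ell)$ put
\[\Hl(\mu)=\inf\{H(\mu\times q\,|\,\mu\times\pl):\mu q=\mu\}\quad\text{if }\mu\ll\P_\ell,\]
and $\Hl(\mu)=\infty$ otherwise. The entropy functional is
\[\Hl^\#(g)=\sup_{\mu\in\cM_1(\Om_\ell),\,c>0}\bigl\{E^\mu[\min(g,c)]-\Hl(\mu)\bigr\}.\]

\begin{theorem}\label{th:main}
Let $g\in\cL$. For $\P$-a.e.\ $\w$ the limit \eqref{Lambda} exists in $(-\infty,\infty]$. It does not depend on $\w$, and
\[\Lambda_\ell(g)=K_\ell(g)=\Hl^\#(g).\]
\end{theorem}

We compare all three quantities with a fourth, built from bridges. Give a word $a$ of length $n$ the weight
\[W_a(\eta)=|\sR|^{-n}e^{\sum_{k=0}^{n-1}g(\eta_k)},\qquad\text{and let}\qquad\cZ_n(\eta)=\sum_{a\in\sR^n}W_a(\eta).\]
Then $W_{ab}(\eta)=W_a(\eta)W_b(S_a\eta)$, and the expectation in \eqref{Lambda} is the average of $\cZ_n(\w,v)$ over $v\in\sR^\ell$.

Fix a step $\hat z\in\sR$, taking $\hat z=0$ if $0\in\sR$, and let $w$ be the word consisting of $\ell$ copies of $\hat z$. The {\sl type} of a word is the vector $\bfm=(m_z)\in\Z_+^\sR$ of its letter counts. Put $|\bfm|=\sum_z m_z$ and $x(\bfm)=\sum_z m_zz$. Let $A_\bfm$ be the set of words of type $\bfm$ that end with $w$. We call them {\sl bridges}, since by \eqref{return} they all take $(\w,w)$ to the same state $(T_{x(\bfm)}\w,w)$. Set
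\[B_\bfm(\w)=\sum_{a\in A_\bfm}W_a(\w,w).\]
If $A_\bfm\ne\varnothing$ then $\log B_\bfm\in L^1(\P)$, and concatenation gives
\begin{equation}\label{super}
B_{\bfm+\bfm'}\ge B_\bfm\cdot(B_{\bfm'}\circ T_{x(\bfm)}).
\end{equation}
Finally let $\cT=\{\bfm:m_z>\ell\text{ for all }z\in\sR\}$ and
\[\Gamma=\sup_{\bfm\in\cT}|\bfm|^{-1}\,\E[\log B_\bfm]\in(-\infty,\infty].\]

The plan is to show that $\Lambda_\ell(g)=\Gamma$ (Lemma \ref{lm:limit}) and then that
\begin{equation}\label{plan}
\Gamma\le K_\ell(g)\le\Gamma,\qquad\Gamma\le\Hl^\#(g)\le\Gamma.
\end{equation}
Each left inequality is a computation with one fixed type (Lemmas \ref{lm:cocycle} and \ref{lm:measure}). Both right inequalities come from one supersolution (Lemma \ref{lm:green}). All the lemmas of this section assume $g\in\cL$.

The one substantial result we quote is Kingman's theorem \cite{Kin73}, \cite[Section 1.5]{Kre85}. {\sl If $\theta$ preserves $\P$ and integrable functions $f_j$ satisfy $f_{i+j}\ge f_i+f_j\circ\theta^i$, then $f_j/j$ converges a.s.\ to a limit in $(-\infty,\infty]$ whose mean is $\sup_j\E[f_j]/j$.} We also use a consequence of the Borel--Cantelli lemma:
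\begin{equation}\label{BC}
Y_j/j\to0\text{ a.s.\ if the $Y_j$ are identically distributed and integrable.}
\end{equation}

\begin{lemma}\label{lm:ray}
For $\bfm\in\cT$ the limit $\gamma(\bfm)=\lim_{j\to\infty}(j|\bfm|)^{-1}\log B_{j\bfm}$ exists a.s.\ and is deterministic. Moreover $\Gamma=\sup_{\bfm\in\cT}\gamma(\bfm)$.
\end{lemma}

\begin{proof}
By \eqref{super} and Kingman's theorem the limit $\gamma$ exists and has mean
\[\sup_j\,(j|\bfm|)^{-1}\E[\log B_{j\bfm}].\]
Since $j\bfm\in\cT$, it only remains to show that $\gamma$ is constant. Let $\bfu$ be the type of $w$, or of $zw$ for some $z\in\sR$. Then $2\bfm-\bfu\in\cT$ and
\[B_{(j+2)\bfm}\ge B_\bfu\cdot(B_{j\bfm}\circ T_{x(\bfu)})\cdot(B_{2\bfm-\bfu}\circ T_{x(\bfu+j\bfm)}).\]
With \eqref{BC} this gives $\gamma\ge\gamma\circ T_{x(\bfu)}$ a.s. The two sides have the same law, so they agree a.s. Thus $\gamma$ is invariant under $T_{x(w)}$ and $T_{x(w)+z}$, hence under $T_z$, for every $z\in\sR$. By ergodicity it is constant.
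\end{proof}

\begin{lemma}\label{lm:limit}
For a.e.\ $\eta$, $\ n^{-1}\log\cZ_n(\eta)\to\Gamma$.
\end{lemma}

\begin{proof}
For $v,v'\in\sR^\ell$ we have $\cZ_{n+\ell}(\w,v)\ge W_{v'}(\w,v)\,\cZ_n(T_{x(v)}\w,v')$. Taking $v'=w$ and then $v=w$ shows that it is enough to treat $\eta=(\w,w)$.

{\sl Lower bound.} Fix $\bfm\in\cT$ and write $n=j|\bfm|+s$ with $0\le s<|\bfm|$. Then
\[\cZ_n(\w,w)\ge B_{j\bfm}(\w)\,\cZ_s(T_{jx(\bfm)}\w,w).\]
By \eqref{BC} the lower limit of $n^{-1}\log\cZ_n(\w,w)$ is at least $\gamma(\bfm)$. Hence it is at least $\Gamma$.

{\sl Upper bound.} Assume $\Gamma<\infty$. We pad every word to a bridge whose type is a multiple of one of finitely many vectors. Let $C=(\ell+1)|\sR|$ and fix $0<\e<1/(2C)$. For $n\ge1/\e$ let $j=\lceil\e n\rceil$, so that $Cj\le2C\e n\le n$. Given a type $\bft$ with $|\bft|=n$, define $\bfm\in\cT$ by $m_z=\lfloor t_z/j\rfloor+\ell+1$. Then
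\begin{equation}\label{round}
\ell<jm_z-t_z\le(\ell+1)j,\qquad n\le j|\bfm|\le n+Cj,\qquad|\bfm|\le\e^{-1}+C.
\end{equation}
So there are words $b$ and $c$, depending only on $\bft$, such that $bacw\in A_{j\bfm}$ for every word $a$ of type $\bft$. We take $b$ to be a run of zero steps, empty if $0\notin\sR$, and $c$ to consist of one run of each nonzero step. Every run has length at most $Cj$. The choice of $w$ gives $S_b(\w,w)=(\w,w)$, and therefore
\[W_{bacw}(\w,w)=W_b(\w,w)\,W_a(\w,w)\,W_{cw}(S_a(\w,w)).\]

To bound the two outer factors, put $\bar g(\w)=\log|\sR|+\max_v|g(\w,v)|$ and
\[\rho_n(\e)=\max_{z\in\sR\setminus\{0\}}\ \max_{y\in D_n}\ \frac1n\sum_{0\le i\le\e n}\bar g(T_{y+iz}\w).\]
First, $|\log W_b(\w,w)|\le2C\e n\,\bar g(\w)$. Next, $|\log W_{cw}(S_a(\w,w))|$ is at most a sum of values of $\bar g$, taken at $\ell$ single sites and along the runs of $c$. Each of these pieces, at most $C$ in number, lies in a segment $\{y+iz:0\le i\le2C\e n\}$ with $y\in D_{2n}$ and $z\in\sR\setminus\{0\}$. So the sum is at most $2Cn\rho_{2n}(C\e)$. (If $\sR=\{0\}$ the sum is $\ell\bar g(\w)$, and we may set $\rho_n=2\bar g(\w)/n$.)

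The map $a\mapsto bacw$ is injective, and there are at most $(n+1)^{|\sR|}$ types $\bft$. Hence
\[\cZ_n(\w,w)\le(n+1)^{|\sR|}\,e^{2Cn(\e\bar g(\w)+\rho_{2n}(C\e))}\,\max_\bfm B_{j\bfm}(\w),\]
where the maximum runs over those $\bfm\in\cT$ that satisfy the last two conditions in \eqref{round}. These lie in a finite set that does not depend on $n$. By Lemma \ref{lm:ray}, almost surely,
\[\varlimsup_{n\to\infty}n^{-1}\log\cZ_n(\w,w)\le\Gamma+C\e|\Gamma|+2C\e\bar g(\w)+2C\varlimsup_{n\to\infty}\rho_{2n}(C\e).\]
Since $g\in\cL$, the right side tends to $\Gamma$ as $\e\searrow0$.
\end{proof}

We turn to the left inequalities in \eqref{plan}. In the next two proofs $\bfm\in\cT$ is fixed, and we abbreviate $n=|\bfm|$, $A=A_\bfm$ and $B=B_\bfm$.

\begin{lemma}\label{lm:cocycle}
$\Gamma\le K_\ell(g)$.
\end{lemma}

\begin{proof}
Suppose $F\in\cK_\ell$ and $\kappa\in\R$ satisfy $\sum_z|\sR|^{-1}e^{g(\eta)+F(\eta,z)}\le e^\kappa$ a.e. Iterating gives
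\[\sum_{a\in\sR^n}W_a(\eta)e^{F_a(\eta)}\le e^{n\kappa}\quad\text{a.e.}\]
By Definition \ref{def:K}, $F_a(\w,w)$ is the same random variable $f(\w)$ for all $a\in A$, and $\E[f]=0$. Keeping only these words gives $\log B+f\le n\kappa$. Hence $n^{-1}\E[\log B]\le\kappa$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lm:measure}
$\Gamma\le\Hl^\#(g)$.
\end{lemma}

\begin{proof}
Sample an environment and then a bridge. That is, on $\Omega\times A$ consider the probability measure
\[\mathbf P(d\w,a)=\P(d\w)\,\frac{W_a(\w,w)}{B(\w)},\]
with expectation $\mathbf E$, and let $\eta_k=S_{a_1\dotsm a_k}(\w,w)$. Define the occupation measure
\[\nu=\frac1n\sum_{k=0}^{n-1}\mathbf P\{(\eta_k,a_{k+1})\in\cdot\,\}\qquad\text{on }\Om_\ell\times\sR.\]
Let $\mu$ be its first marginal. By the Radon--Nikodym theorem $\nu(d\eta,z)=\mu(d\eta)\,r(\eta,z)$, where each $r(\eta,\cdot)$ is a probability vector on $\sR$. Put $q(\eta,\cdot)=\sum_zr(\eta,z)\delta_{S_z\eta}$.

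{\sl Invariance.} The measure $\mu$ is the average of the laws of $\eta_0,\dotsc,\eta_{n-1}$, and $\mu q$ is the average of the laws of $\eta_1,\dotsc,\eta_n$. Since $\eta_0=(\w,w)$ and $\eta_n=(T_{x(\bfm)}\w,w)$ have the same law, $\mu q=\mu$.

{\sl Absolute continuity.} For $k<n$ the environment in $\eta_k$ is $T_y\w$ for some $y\in D_n$. By a union bound the $\Omega$-marginal of $\mu$ is at most $|D_n|\,\P$. So $\mu\ll\P_\ell$ and $g\in L^1(\mu)$.

{\sl Entropy.} The map $(\eta,z)\mapsto(\eta,S_z\eta)$ sends $\nu$ to $\mu\times q$, and sends the product of $\mu$ with the uniform law on $\sR$ to $\mu\times\pl$. Therefore
\[\Hl(\mu)\le H(\mu\times q\,|\,\mu\times\pl)\le E^\nu[\log(|\sR|r)].\]
Here $\log r\in L^1(\nu)$, because $t\log t$ is bounded on $[0,1]$. Let $R_a(\w)=\prod_{k=0}^{n-1}r(\eta_k,a_{k+1})$, and note that $\sum_{a\in\sR^n}R_a(\w)=1$. By the definition of $\nu$ and Jensen's inequality,
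\begin{align*}
n\bigl(E^\mu[g]-\Hl(\mu)\bigr)
&\ge\mathbf E\Bigl[\log\frac{W_a(\w,w)}{R_a(\w)}\Bigr]
=\E[\log B]-\mathbf E\Bigl[\log\frac{B(\w)R_a(\w)}{W_a(\w,w)}\Bigr]\\
&\ge\E[\log B]-\log\E\Bigl[\,\sum_{a\in A}R_a\Bigr]\ \ge\ \E[\log B].
\end{align*}
Since $E^\mu[\min(g,c)]\to E^\mu[g]$ as $c\to\infty$, we conclude that $\Hl^\#(g)\ge n^{-1}\E[\log B]$.
\end{proof}

For the remaining inequalities we need a standard fact.
\begin{equation}\label{trunc}
\begin{minipage}{0.85\textwidth}\sl
If $U,U'$ take values in $[0,\infty)$ and have the same law, and $(U'-U)^+$ is integrable, then $U'-U$ is integrable with mean zero.
\end{minipage}
\end{equation}
Indeed, $\min(U',c)-\min(U,c)$ has mean zero, and as $c\nearrow\infty$ its positive and negative parts increase to those of $U'-U$.

\begin{lemma}\label{lm:green}
$K_\ell(g)\le\Gamma$ and $\Hl^\#(g)\le\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma<\lambda<\infty$. By Lemma \ref{lm:limit},
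\[h(\eta)=\log\sum_{n\ge0}e^{-\lambda n}\cZ_n(\eta)\]
lies in $[0,\infty)$ for a.e.\ $\eta$. Set $h=0$ on the exceptional set. The recursion $\cZ_{n+1}(\eta)=|\sR|^{-1}e^{g(\eta)}\sum_z\cZ_n(S_z\eta)$ gives
\begin{equation}\label{supersol}
\sum_{z\in\sR}|\sR|^{-1}e^{g(\eta)+h(S_z\eta)-h(\eta)}\le e^\lambda\qquad\text{a.e.}
\end{equation}
In particular
\begin{equation}\label{onesided}
F(\eta,z):=h(S_z\eta)-h(\eta)\le\lambda+\log|\sR|-g(\eta)\qquad\text{a.e.}
\end{equation}

{\sl Cocycles.} We check that $F\in\cK_\ell$. Property (iii) holds because the sums telescope. By \eqref{onesided}, $F^+$ is integrable. If $a$ ends with $v$, then $F_a(\w,v)=h(T_{x(a)}\w,v)-h(\w,v)$ is integrable with mean zero by \eqref{trunc}. This is (ii). For (i) take $a=zv$. Then $F(\w,v,z)$ is one term of the integrable sum $F_a(\w,v)$, all of whose terms have integrable positive parts, so it is itself integrable. Now \eqref{supersol} gives $K_\ell(g)\le\lambda$.

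{\sl Measures.} Consider $\mu\ll\P_\ell$, $c>0$, and a kernel $q$ with $\mu q=\mu$. Put $\alpha=\mu\times q$ and $\beta=\mu\times\pl$. In bounding $\Hl^\#(g)$ we may assume that $H(\alpha\,|\,\beta)<\infty$ and $\min(g,c)\in L^1(\mu)$. Since $\alpha\ll\beta$, \eqref{onesided} shows that $(h(\eta')-h(\eta))^+$ is $\alpha$-integrable. Both marginals of $\alpha$ equal $\mu$, so $E^\alpha[h(\eta')-h(\eta)]=0$ by \eqref{trunc}. Apply \eqref{ent-ineq} to
\[\phi(\eta,\eta')=\min(g(\eta),c)+h(\eta')-h(\eta).\]
By \eqref{supersol}, $E^\beta[e^\phi]\le e^\lambda$, and so $E^\mu[\min(g,c)]-H(\alpha\,|\,\beta)\le\lambda$. Hence $\Hl^\#(g)\le\lambda$.

Let $\lambda\searrow\Gamma$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The expectation in \eqref{Lambda} is an average of the finitely many quantities $\cZ_n(\w,v)$. So by Lemma \ref{lm:limit} the limit exists a.s.\ and equals $\Gamma$. Lemmas \ref{lm:cocycle}--\ref{lm:green} give \eqref{plan}.
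\end{proof}

\begin{remark}
The proof shows that the supremum in $\Hl^\#(g)$ may be restricted to measures with bounded density, for which the truncation at $c$ is unnecessary. It also shows that the infimum in $K_\ell(g)$ may be restricted to gradients of nonnegative measurable functions, as was known for $\ell=1$ from \cite{RSY17}.
\end{remark}

\section{Quenched large deviations}\label{sec:ldp}

Now let $\Omega$ be a separable metric space with Borel $\sigma$-algebra $\kS$, and put $\Om_\infty=\Omega\times\sR^\N$. For $\ell\le\infty$ choose a totally bounded metric for the topology of $\Om_\ell$, and let $\kU_\ell$ be the space of uniformly continuous functions. This space is separable in the supremum norm and generates the weak topology of $\cM_1(\Om_\ell)$. Hence that topology has a countable base. The empirical measures are
\[R_n^\ell=n^{-1}\sum_{k=0}^{n-1}\delta_{T_{X_k}\w,\,Z_{k+1,k+\ell}},\qquad\ell\le\infty.\]

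A potential $V$ on $\Om_{\ell_0}$ is also a function on $\Om_\ell$ for $\ell\ge\ell_0$. For such finite $\ell$ define
\begin{align*}
I_\ell(\mu)&=\sup_{f\in\kU_\ell}\bigl\{E^\mu[f]-\Lambda_\ell(f-V)\bigr\}+\Lambda_\ell(-V),\\
H^V_\ell(\mu)&=\inf_{c<0}\bigl\{\Hl(\mu)+E^\mu[\max(V,c)]+\Lambda_\ell(-V)\bigr\}.
\end{align*}
On $\cM_1(\Om_\infty)$ let $I_\infty(\mu)=\sup_{\ell_0\le\ell<\infty}I_\ell(\mu|_{\Om_\ell})$. All the $I_\ell$ are convex and lower semicontinuous.

\begin{theorem}\label{th:ldp}
Let $V\in\cL$ be a potential on $\Om_{\ell_0}$ with $\Lambda_{\ell_0}(-V)<\infty$. For finite $\ell\ge\ell_0$, $I_\ell$ is the lower semicontinuous regularization of $H^V_\ell$. For $\P$-a.e.\ $\w$ and all $\ell_0\le\ell\le\infty$,
\begin{align*}
\varlimsup_{n\to\infty}n^{-1}\log Q_n^{V,\w}\{R_n^\ell\in C\}&\le-\inf_CI_\ell\qquad\text{for all compact }C,\\
\varliminf_{n\to\infty}n^{-1}\log Q_n^{V,\w}\{R_n^\ell\in O\}&\ge-\inf_OI_\ell\qquad\text{for all open }O.
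\end{align*}
\end{theorem}

A convex combination $\sum_it_i(\mu_i\times q_i)$ equals $\mu\times q$, where $\mu=\sum_it_i\mu_i$ and $q=\sum_it_i\frac{d\mu_i}{d\mu}q_i$. So $\Hl$ is convex, by the joint convexity of relative entropy. Besides this and Theorem \ref{th:main}, we need the usual change of measure.

\begin{lemma}\label{lm:lower}
Let $\ell<\infty$ and let $g\in L^1$ be bounded above. Let $O\subset\cM_1(\Om_\ell)$ be open and $\mu\in O$. Then for $\P$-a.e.\ $\w$
\[\varliminf_{n\to\infty}n^{-1}\log E_0\bigl[e^{nR_n^\ell(g)}\one\{R_n^\ell\in O\}\bigr]\ge E^\mu[g]-\Hl(\mu).\]
\end{lemma}

\begin{proof}
Assume the right side is finite. Take $q$ with $\mu q=\mu$ such that $\alpha=\mu\times q$ has finite entropy $H$ relative to $\mu\times\pl$. It is enough to prove the lower bound $E^\mu[g]-H$. Replacing $\alpha$ by $(1-t)\alpha+t\,\P_\ell\times\pl$ does not increase $H$. For small $t>0$ it keeps $\mu$ in $O$ and changes $E^\mu[g]$ by $O(t)$. So we may assume that $\alpha\ge t\,\P_\ell\times\pl$.

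The stationary Markov chain $(\eta_k)$ with marginal $\mu$ and kernel $q$ is then ergodic. By the standard criterion, it suffices to check that a bounded $\varphi$ with $\varphi(\eta')=\varphi(\eta)$ $\alpha$-a.s.\ is $\mu$-a.s.\ constant. Such a $\varphi$ satisfies $\varphi\circ S_z=\varphi$ a.e.\ for all $z$. After $\ell$ steps this gives $\varphi(\w,v)=\varphi(T_{x(v)}\w,v')$ for all $v,v'\in\sR^\ell$. So $\varphi$ is a function of $\w$ alone, and it is invariant under every $T_z$. It is therefore constant a.e., and $\mu\ll\P_\ell$.

Write $q(\eta,d\eta')=\psi(\eta,\eta')\,\pl(\eta,d\eta')$ for $\mu$-a.e.\ $\eta$, so that $E^\alpha[\log\psi]=H$. Let $P^q_\eta$ and $\hat P_\eta$ be the laws of the chains started at $\eta$ with kernels $q$ and $\pl$. Put
\[L_n=n^{-1}\sum_{k=0}^{n-1}\delta_{\eta_k},\qquad Y_n=\sum_{k=0}^{n-1}\bigl(g(\eta_k)-\log\psi(\eta_k,\eta_{k+1})\bigr).\]
By Birkhoff's theorem and the separability of $\kU_\ell$, for $\mu$-a.e.\ $\eta$ we have $L_n\to\mu$ and $Y_n/n\to E^\mu[g]-H$, $P^q_\eta$-a.s. Hence for each $\delta>0$
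\[\hat E_\eta\bigl[e^{nL_n(g)}\one\{L_n\in O\}\bigr]\ge E^q_\eta\bigl[e^{Y_n}\one\{L_n\in O\}\bigr]\ge(1-o(1))\,e^{n(E^\mu[g]-H-\delta)}.\]
This holds for a.e.\ $\eta=(\w,v)$, because $\mu\ge t\P_\ell$. Average over $v$ and let $\delta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ldp}]
For finite $\ell$ and $f\in\kU_\ell$ let $\Phi(f)=\Lambda_\ell(f-V)-\Lambda_\ell(-V)$. Since $f$ is bounded, Theorem \ref{th:main} gives
\[\Phi(f)=\sup_\mu\bigl\{E^\mu[f]-H^V_\ell(\mu)\bigr\}.\]
Taking $f=0$ shows that $\inf H^V_\ell=0$. Also $H^V_\ell$ is convex, as a decreasing limit of convex functions. Extend it by $\infty$ to all finite signed measures, paired with $\kU_\ell$. Then $I_\ell$ is its biconjugate. By the Fenchel--Moreau theorem, the biconjugate of a nonnegative convex function is its lower semicontinuous regularization. This proves the first claim, and shows that $\inf_OI_\ell=\inf_OH^V_\ell$ for open $O$.

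{\sl Upper bound.} By Theorem \ref{th:main}, $n^{-1}\log\int e^{nR_n^\ell(f)}\,dQ_n^{V,\w}\to\Phi(f)$ a.s. Both sides are $1$-Lipschitz in $f$, so one null set serves for all $f$ and all finite $\ell$. Now let $\ell\le\infty$ and $b<\inf_CI_\ell$. For each $\mu\in C$ there is an $f$, in $\kU_{\ell'}$ for some finite $\ell'\le\ell$, with $E^\mu[f]>b+\Phi(f)$. By Chebyshev's inequality, the probability that $R_n^\ell$ lies in the open neighborhood $\{\nu:E^\nu[f]>b+\Phi(f)\}$ of $\mu$ is at most $e^{-nb+o(n)}$. Finitely many such neighborhoods cover $C$.

{\sl Lower bound.} Let $\ell<\infty$. For each $O$ in a countable base, apply Lemma \ref{lm:lower} with $g=-\max(V,c)\le-V$, along a sequence of pairs $(\mu,c)$ that approaches $\inf_OH^V_\ell$. This gives the bound, off a single null set, for all basic open sets and hence for all open sets.

For $\ell=\infty$, every $f\in\kU_\infty$ is a uniform limit of continuous functions that involve only finitely many steps. So the sets $\{\nu:\nu|_{\Om_{\ell'}}\in O'\}$, with $\ell_0\le\ell'<\infty$ and $O'$ open, form a base. If $\mu\in O$, one of them contains $\mu$ and lies in $O$. It yields the lower bound $-I_{\ell'}(\mu|_{\Om_{\ell'}})\ge-I_\infty(\mu)$.
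\end{proof}

\begin{remark}
If $\Omega$ is compact, closed sets of measures are compact and these are full large deviation principles. The full principle for strictly directed walks in i.i.d.\ environments, and the statements for RWRE, are deduced from Theorem \ref{th:ldp} in Theorem 3.3 and Section 4 of \cite{RSY13}. Those deductions are unaffected by the change of proof.
\end{remark}

\end{document}
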